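\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}%
  \z@{0.3em}{-.5em}{$\bullet$ \ \normalfont\itshape}}
\makeatother

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\hsh}{h_{\mathrm{sh}}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{The superheating curve of a superconducting half-space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
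We determine the bifurcation diagram of the one-dimensional Ginzburg--Landau
equations for a superconducting half-space in a parallel field $h$. For every
value of the Ginzburg--Landau parameter $\kappa$, the positive solutions form a
curve with exactly one turning point, at the superheating field $\hsh(\kappa)$.
There is one solution for $0<h\le1/\sqrt2$, there are exactly two for
$1/\sqrt2<h<\hsh$, and there is none for $h>\hsh$. We compute their Morse
indices, prove that $\hsh$ is a strictly decreasing analytic function of
$\kappa$, and bound it explicitly from both sides. For $\kappa\le1/5$ the
Meissner state is linearly stable against three-dimensional perturbations up to
$\hsh$. The proofs rest on a change of variable that makes the equation for the
superfluid density linear.
\end{abstract}

\maketitle

\section{Introduction and motivation}

This paper is concerned with the boundary value problem
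\begin{equation}\label{GL}
\left\{
\begin{aligned}
&\kappa^{-2}f''=(f^2+A^2-1)f,\qquad A''=f^2A \qquad\text{on }[0,+\infty),\\
&f'(0)=0,\qquad A'(0)=-h,\qquad (f,A)(x)\to(1,0)\ \text{ as }x\to+\infty,
\end{aligned}
\right.
\end{equation}
where $\kappa>0$. It describes a superconductor filling the half-space $\{x>0\}$,
in an applied field of strength $h$ parallel to its surface. Here $f$ is the
modulus of the order parameter, $-A'$ is the magnetic field, and the
thermodynamic critical field is $1/\sqrt2$. The symmetry $(A,h)\mapsto(-A,-h)$
allows us to take $h>0$.

\begin{definition}
A \emph{Meissner solution} is a classical solution of \eqref{GL} with $h>0$ and
$f>0$ on $[0,+\infty)$.
\end{definition}

Such solutions persist above the thermodynamic critical field, up to the
\emph{superheating field}. This goes back to Ginzburg \cite{Gi}, and it underlies
the estimates of the largest field that a superconducting radio-frequency cavity
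can sustain \cite{TCS}. Our aim is to count the Meissner solutions for all values
of $\kappa$ and $h$.

\subsection{The superheating curve and its link with the energy}

\paragraph{Second variation}
Problem \eqref{GL} is the Euler--Lagrange system of
\[
\mathcal G_h(f,A)=\int_0^{\infty}\Bigl(\kappa^{-2}f'^2+\tfrac12(1-f^2)^2
+f^2A^2+A'^2\Bigr)\dd x-2hA(0).
\]
At a solution, half of the second variation in the direction $(\varphi,-\psi)$ is
the following form on $H^1(\R_+)^2$:
\[
\cQ(\varphi,\psi)=\int_0^\infty\Bigl(\kappa^{-2}\varphi'^2+(3f^2+A^2-1)\varphi^2
-4fA\varphi\psi+\psi'^2+f^2\psi^2\Bigr)\dd x .
\]
The three-dimensional energy, written in gauge invariant variables, gives instead
\[
\cH(\varphi,\mathbf v)=\int_{\{x>0\}}\Bigl(\kappa^{-2}|\nabla\varphi|^2
+(3f^2+A^2-1)\varphi^2-4fA\varphi v_2+f^2|\mathbf v|^2+|\curl\mathbf v|^2\Bigr),
\]
where $\mathbf v=(v_1,v_2,v_3)$ perturbs the supervelocity $(0,-A,0)$. The field
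outside the sample can only add a nonnegative term to $\cH$.

\paragraph{State of the art}
The \emph{superheating curve} is the set of pairs $(f(0),h)$ attained by Meissner
solutions. Numerical computations \cite{BH3,DDD} show a graph with a single
maximum, with stable solutions on one side of it and unstable ones on the other.

The rigorous theory is due mainly to Bolley and Helffer \cite{BH1,BH2,BH3}. They
proved that the superheating field is finite and satisfies de Gennes' formula
$\hsh^2\sim2^{-3/2}\kappa^{-1}$ as $\kappa\to0$. Existence and uniqueness for the
half-space model are studied by Bolley and Del Castillo \cite{BD}. For symmetric
solutions in a slab, Kwong \cite{Kw} proved that the bifurcation curve is a graph
over $\sup f$.

Formal expansions of $\hsh$ are known for small $\kappa$ \cite{DDD,DC} and for
large $\kappa$ \cite{Ch}. Stability with respect to transverse perturbations has
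been studied numerically and by matched asymptotics in \cite{Kr,Ch,DDD,TCS}.

A parametrization of the curve does not bound the number of its turning points.
We know of no proof, for any value of $\kappa$, that there is only one. The exact
number of solutions at a given field was therefore undetermined, and so was the
question whether stability is first lost at the largest field for which a
solution exists.

\begin{notation}\label{nota}
We write $s=\sqrt2\,\kappa$ and, for a Meissner solution,
\[
\rho=f^2,\qquad B=-A',\qquad w=f^2+A^2-1,\qquad m=f(0)^2,\qquad A_0=A(0).
\]
\end{notation}

\subsection{Main results}

\begin{theorem}\label{T:main}
Let $\kappa>0$.
\begin{enumerate}[(i)]
\item For each $m\in(0,1)$ there are exactly one field $h=H(m)$ and one Meissner
solution with $f(0)^2=m$, and there is no other Meissner solution. The function
$H$ is real analytic in $(m,\kappa)$, and $H(0^+)=1/\sqrt2$, $H(1^-)=0$.
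\item The function $H$ has exactly one critical point $m_*\in(0,1)$. It satisfies
$H''(m_*)<0$ and $\hsh:=H(m_*)>1/\sqrt2$.
\end{enumerate}
\end{theorem}

The new statement is (ii). We prove (i) as well, in the form that we need.

\begin{corollary}\label{C:count}
For every $\kappa>0$, the number of Meissner solutions is one if
$0<h\le1/\sqrt2$, two if $1/\sqrt2<h<\hsh$, one if $h=\hsh$, and zero if
$h>\hsh$.
\end{corollary}

\begin{theorem}\label{T:kappa}
The function $\kappa\mapsto\hsh(\kappa)$ is real analytic on $(0,+\infty)$ and
its derivative is negative. For all $\kappa>0$,
\begin{equation}\label{hsh-bounds}
0<\hsh^2-\frac12-\frac1{\kappa(\kappa+2\sqrt2)}<\frac1{2+\sqrt2\,\kappa}.
\end{equation}
\end{theorem}

\begin{theorem}\label{T:stab}
Consider the Meissner solution with $f(0)^2=m$.
\begin{enumerate}[(i)]
\item For every $\kappa>0$, the form $\cQ$ is coercive if $m>m_*$. It is
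nonnegative with a one-dimensional kernel if $m=m_*$. It is nondegenerate with
Morse index one if $m<m_*$.
\item If $\kappa\le1/5$ and $m>m_*$, then $\cH(\varphi,\mathbf v)>0$ for every
nonzero smooth $(\varphi,\mathbf v)$ with compact support in $\{x\ge0\}$.
\end{enumerate}
\end{theorem}

As is usual in exact multiplicity problems (see for instance \cite{KLO}), we show
that the curve bends in the same direction at each turning point. The standard
formula for this direction is an integral whose integrand has no evident sign for
the system \eqref{GL}. We avoid it by a time change of Sundman type,
$\mathrm dt=sf\dd x$, under which the first equation in \eqref{GL} becomes linear
in $(f^2,A^2)$. The second variation along the curve can then be compared
pointwise with an explicit pair of functions.

\subsection{Consequences and limits of the analysis}

\paragraph{Definition of the superheating field}
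For every $h<\hsh$ there is exactly one solution that is stable for $\cQ$.
The first turning point, the first loss of one-dimensional stability and the
largest field admitting a solution therefore all occur at $\hsh$. For
$\kappa\le1/5$, no three-dimensional instability occurs earlier.

\paragraph{Extreme values of $\kappa$}
The bounds \eqref{hsh-bounds} contain de Gennes' formula in the form
$\hsh^2=2^{-3/2}\kappa^{-1}+O(1)$ as $\kappa\to0$. They also give Ginzburg's
value $1/\sqrt2$ as $\kappa\to+\infty$.

\paragraph{What is not covered}
The constant $1/5$ is not optimal, but some restriction is expected: computations
indicate that a transverse instability precedes the turning point when $\kappa$
exceeds about $1.15$ \cite{TCS}. We do not determine this threshold. Nor do we
treat slabs of finite width, where two turning points are observed
numerically \cite{AT}.

\section{The branch of Meissner solutions}

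In this section we prove Theorem~\ref{T:main}(i) and study the derivative of the
solution along the branch.

\begin{lemma}\label{L:basic}
A Meissner solution satisfies $f'>0$ on $(0,+\infty)$, $w(0)>0$, and
\begin{equation}\label{order}
0<f<1,\qquad 0<fA<B<A\qquad\text{on }[0,+\infty).
\end{equation}
Moreover,
\begin{equation}\label{energy}
\kappa^{-2}f'^2+B^2=\rho A^2+\tfrac12(1-\rho)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Since $f,A$ converge and $f'',A''\to0$, we have $f',A'\to0$, and \eqref{energy}
follows by differentiation. The function $A^2$ is convex and tends to $0$. If $A$
vanished at a point, it would vanish on a half-line and hence everywhere, which
contradicts $h>0$. Thus $(A^2)'<0$, and $A'(0)<0$ gives $A>0$ and $B>0$.

The function $q=f'/f$ vanishes at $0$ and at infinity, and
\[
\kappa^{-2}(\rho q')'=2\rho(\rho q-AB).
\]
So it has no nonpositive interior minimum, and $q>0$ on $(0,+\infty)$. If
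$q'(0)=0$, the equation gives $q''(0)<0$, which is impossible. Hence
$w(0)=\kappa^{-2}q'(0)>0$.

Finally, $B^2-\rho A^2$ and $A^2-B^2$ tend to $0$, and their derivatives
$-\rho'A^2$ and $-2(1-\rho)AB$ are negative on $(0,+\infty)$.
\end{proof}

The linearized system, for a variation $(p,-a)$ of $(f,A)$, is
\begin{equation}\label{lin}
\kappa^{-2}p''=(w+2\rho)p-2fAa,\qquad a''=\rho a-2fAp .
\end{equation}
We call a solution \emph{decaying} if $(p,p',a,a')\to0$ at infinity. Translation
invariance provides the decaying solution $(f',B)$.

\begin{lemma}\label{L:wronskian}
Let $(p,a)$ be a decaying solution of \eqref{lin} with $p'(0)=0$, not identically
zero. Then $p(0)\ne0$. If $p(0)>0$, then
\begin{equation}\label{omega}
\omega:=\kappa^{-2}(pf''-p'f')=a'B-aB'
\end{equation}
is positive on $[0,+\infty)$. In that case, on $(0,+\infty)$, the function $a/B$
is increasing and bounded, $p/f'$ is decreasing, and $a/B<p/f'$.
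\end{lemma}

\begin{proof}
Both expressions in \eqref{omega} tend to $0$ and have derivative $-2fA(pB-af')$,
so they are equal. We have $(p/f')'=-\kappa^2\omega/f'^2$ and
$(a/B)'=\omega/B^2$. With $d=p/f'-a/B$, this gives on $(0,+\infty)$
\[
\omega'=-2fABf'\,d,\qquad
d'=-\Bigl(\frac{\kappa^2}{f'^2}+\frac1{B^2}\Bigr)\omega .
\]
If $\omega$ and $d$ vanish at the same point, they vanish identically. Then
$(p,a)$ is a multiple of $(f',B)$, which is excluded because $p'(0)=0$ and
$f''(0)>0$.

Hence $(\omega d)'<0$. If $\omega d\le0$ at some point, then $\omega^2$ is
strictly increasing beyond it, contradicting $\omega\to0$. So $\omega d>0$, and
$|\omega|$ is decreasing. In particular $\omega(0)=p(0)f(0)w(0)\ne0$. The
remaining assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(i)]
Let $\Sigma$ be the set of initial data $(f,f',A,B)(0)$ of Meissner solutions.
The equilibrium $(1,0,0,0)$ is hyperbolic, with eigenvalues $\pm s$ and $\pm1$.
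By \eqref{order} and \eqref{energy}, we have $f'\le\kappa(1-\rho)$ and $B<A$,
while $1-f$ and $A$ decrease. So once $1-f$ and $A$ are small, the orbit of a
Meissner solution stays near the equilibrium and lies on the local stable
manifold.

It follows that, near each of its points, $\Sigma$ is the intersection of
$\{f'=0\}$ with an analytic surface, the pull-back of the local stable manifold
by the flow. The tangent plane of this surface consists of the initial data of
the decaying solutions of \eqref{lin}. By Lemma~\ref{L:wronskian}, $(f(0),f'(0))$
are local coordinates on the surface. Thus $m:\Sigma\to(0,1)$ is a local analytic
diffeomorphism.

This map is proper. Indeed, \eqref{order} gives
$A_0e^{-x}\le A\le A_0e^{-\sqrt m\,x}$. If $A_0>e$, then $w\ge e^{-2}A_0^2-1$ on
$[0,1]$, and so
\[
1>f(1)\ge\sqrt m\,\cosh\Bigl(\kappa\sqrt{e^{-2}A_0^2-1}\Bigr).
\]
Therefore
\begin{equation}\label{A0}
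h<A_0\le C_\kappa(1+|\log m|).
\end{equation}
Along a sequence with $m\to m_0\in(0,1]$, a subsequence thus converges locally
uniformly to a solution of the differential equations with $A\to0$ and with
$f\in[\sqrt{m_0},1]$ nondecreasing. The limit $\ell$ of $f$ satisfies
$\ell(\ell^2-1)=0$, so $\ell=1$. If $m_0<1$, then $f''(0)\ge0$ forces $A_0>0$ and
hence $h>0$, so the limit belongs to $\Sigma$. If $m_0=1$, then $f\equiv1$ and
$A\equiv0$.

Consequently $\Sigma$ is a disjoint union of graphs over $(0,1)$, each of which
tends to the equilibrium as $m\to1$. The local stable manifold is tangent to
$\{f'=s(1-f),\ B=A\}$. Its intersection with $\{f'=0,\ A>0\}$ is therefore a
single arc parametrized by $A_0$, and this arc consists of points of $\Sigma$.
Every graph contains an end of the arc, so there is exactly one graph. Joint
analyticity in $(m,\kappa)$ follows from the stable manifold theorem with
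parameters.

We set $W(m)=w(0)$. At $x=0$, \eqref{energy} reads
\begin{equation}\label{HW}
H(m)^2=mW(m)+\tfrac12(1-m^2).
\end{equation}
By \eqref{A0}, $mW\to0$ as $m\to0$, so $H(0^+)=1/\sqrt2$. We have already seen
that $H(1^-)=0$.
\end{proof}

The stable manifold theorem also shows that $(f-1,f',A,B)$ and all its
derivatives in $(x,m,\kappa)$ decay exponentially in $x$, locally uniformly in
the parameters. From now on,
\[
p=\partial_mf,\qquad a=-\partial_mA,\qquad P=p/f .
\]
Then $(p,a)$ is a decaying solution of \eqref{lin}, and
\begin{equation}\label{data}
P(0)=\frac1{2m},\qquad p'(0)=0,\qquad a'(0)=H'(m),\qquad\omega(0)=\frac{W}2 .
\end{equation}

\begin{lemma}\label{L:P}
If $H'(m)\le0$, then $0<P\le1/(2m)$ on $[0,+\infty)$.
\end{lemma}

\begin{proof}
By \eqref{omega}, $0<\omega(0)=hH'(m)+mA_0a(0)$, so $a(0)>0$.
Lemma~\ref{L:wronskian} then gives $a>0$ and $p>0$. The function
$\Upsilon=(Aa)'$ satisfies $\Upsilon(0)=A_0H'(m)-ha(0)<0$ and, by \eqref{lin}
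and \eqref{order},
\[
\Upsilon'+\frac{2B}A\Upsilon=-\frac{2a}A(B^2-\rho A^2)-2fA^2p<0 .
\]
Hence $\Upsilon<0$, and $G=Aa/\rho$ is decreasing.

The first equation in \eqref{lin} can be written
\[
\kappa^{-2}(\rho P')'=2\rho^2(P-G),\qquad P'(0)=0 .
\]
Suppose that $(x_1,x_2)$ is a maximal interval on which $P'>0$. Then $P'(x_1)=0$
and $P(x_1)\ge G(x_1)$, so $P>G$ on the interval and $\rho P'$ increases there.
This forces $x_2=+\infty$, contradicting $P>0$ and $P\to0$. Thus $P$ is
nonincreasing.
\end{proof}

\section{Uniqueness of the turning point}

\subsection{A linearizing variable}

We take
\begin{equation}\label{t}
t=s\int_0^xf(y)\dd y\in[0,+\infty)
\end{equation}
as the independent variable, and we denote derivatives in $t$ by a subscript.

\begin{notation}
We set
\[
S=A^2,\qquad E=B^2,\qquad\Pi=AB,\qquad u=\rho_t=\frac{2f'}s,\qquad
j=-S_t=\frac{2\Pi}{sf}.
\]
\end{notation}

Since $u_t=2f''/(s^2f)=w$, the equations \eqref{GL} and \eqref{energy} give
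\begin{gather}
\rho_{tt}=\rho+S-1,\qquad\rho(0)=m,\qquad\rho_t(0)=0,\label{E1}\\
\frac{\rho j^2}{SE}=\frac4{s^2},\qquad
E=\rho S+\tfrac12\bigl((1-\rho)^2-u^2\bigr).\label{E2}
\end{gather}
We also have $E_t=-\rho j$, $w_t=u-j$ and $j_t<0$.

\begin{lemma}\label{L:u}
We have $tu<2\rho$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The function $v=u-tu_t$ vanishes at $0$ and at infinity, and $v_t=t(j-u)$. At a
negative minimum of $v$ we would have $j=u$ and $u_t>0$, hence
$v_{tt}=t(j_t-u_t)<0$, which is absurd. So $v\ge0$ and $u/t$ is nonincreasing.
It follows that $\rho(t)-m=\int_0^tu\ge tu(t)/2$.
\end{proof}

\begin{lemma}\label{L:bounds}
For all $m\in(0,1)$,
\begin{equation}\label{W-bounds}
\frac{2(1-m)}s<W(m)<\frac{2(1-m)}s+\frac{(1-m)^2}{(s+2)m}.
\end{equation}
Equivalently, $L(m)<H(m)^2<L(m)+(1-m)^2/(s+2)$, where
\begin{equation}\label{L}
L(m)=\frac12+\frac2{s(s+4)}-\frac{s+4}{2s}\Bigl(m-\frac2{s+4}\Bigr)^2 .
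\end{equation}
\end{lemma}

\begin{proof}
Integration of \eqref{E1} gives
\[
1-\rho(t)-u(t)=\int_t^\infty e^{t-\tau}S(\tau)\dd\tau .
\]
In particular $1-m=\int_0^\infty e^{-t}S\dd t$ and $W=\int_0^\infty e^{-t}j\dd t$.
Since $B>fA$, we have $j>2S/s$. This proves the lower bound, and it also shows
that $0<1-\rho-u<sS/(s+2)$. Hence $1-\rho+u<2(1-m)$ and, by \eqref{E2},
\[
j\le\frac1s\Bigl(S+\frac E\rho\Bigr)
=\frac{2S}s+\frac{(1-\rho)^2-u^2}{2s\rho}
<\Bigl(\frac2s+\frac{1-m}{(s+2)m}\Bigr)S .
\]
This proves the upper bound. The last assertion follows from \eqref{HW}.
\end{proof}

\subsection{A comparison principle}

We call a smooth pair $(r,\sigma)$ on $[0,+\infty)$ \emph{admissible} if $r$,
$r_t$ and $\sigma$ are bounded and
\[
r_{tt}=r+\sigma,\qquad r_t(0)=0 .
\]
For such a pair we define
\begin{equation}\label{R}
\Omega[r]=wr-ur_t,\qquad
\cR(r,\sigma)=\frac r\rho-\frac{2\sigma_t}j-\frac\sigma S
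-\frac{\rho\sigma+\Omega[r]}E .
\end{equation}
Thus $\cR$ is the linearization of $\log(\rho j^2/(SE))$ in the direction
$(r,\sigma)$, with $E$ given by \eqref{E2}.

For $k=1,2$, let $(r_k,\sigma_k)=\partial_m^k(\rho,S)$, \emph{the derivatives
being taken at fixed $t$}. These pairs are admissible, and so is
$\partial_s(\rho,S)$. Indeed, the parameter derivatives of $x(t)$ grow at most
polynomially, and they multiply exponentially decaying functions. We have
\[
r_1(0)=1,\quad\sigma_1(0)=W'-1,\quad r_2(0)=0,\quad\sigma_2(0)=W'',\quad
\cR(r_1,\sigma_1)=0 .
\]
By \eqref{t}, $\partial_mx(t)=-\theta$, where $\theta=f^{-1}\int_0^xp$ is
bounded. Therefore
\begin{equation}\label{r1}
r_1=2f(p-\theta f'),\qquad\sigma_1=2\Pi\Bigl(\theta-\frac aB\Bigr).
\end{equation}
It follows that $r_1/u=s\bigl(fp/f'-\int_0^xp\bigr)$, so $(r_1/u)_t=(p/f')'$ and
\begin{equation}\label{Omega1}
\Omega_1:=\Omega[r_1]=-u^2(r_1/u)_t=2\omega>0 .
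\end{equation}

\begin{proposition}\label{P:comparison}
If $(r,\sigma)$ is admissible and $\cR(r,\sigma)>0$ on $(0,+\infty)$, then
\[
\sigma(0)>(W'(m)-1)\,r(0).
\]
\end{proposition}

\begin{proof}
Let $\Omega=\Omega[r]$ and $D=jr+u\sigma$, and let $D_1=jr_1+u\sigma_1$.
Lemma~\ref{L:A1} in the appendix gives, for $t>0$,
\[
\Omega_t=-D,\qquad
\Bigl(\frac D{u\Pi}\Bigr)_t
=-\frac2{sf}\Bigl(\frac1{u^2}+\frac1{2E}\Bigr)\Omega-\frac{\cR(r,\sigma)}{sf}.
\]
The pair $(\Omega_1,D_1)$ solves the same system with $\cR=0$. Hence
\[
\cW:=\frac{\Omega_1D-\Omega D_1}{u\Pi}
=\frac{\sigma\Omega_1-\sigma_1\Omega+j(r_1r_t-rr_{1,t})}{\Pi}
\]
satisfies $\cW_t=-\Omega_1\cR(r,\sigma)/(sf)<0$. The second expression shows that
$\cW$ is continuous at $0$, with
\[
\cW(0)=\frac{W}{A_0h}\bigl(\sigma(0)-\sigma_1(0)r(0)\bigr).
\]

It remains to check that $\cW\to0$ at infinity. The ratio $j/\Pi$ is bounded, and
so is $\sigma_1/\Pi$, by \eqref{r1} and Lemma~\ref{L:wronskian}. The functions
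$\Omega$, $r_1$ and $r_{1,t}$ tend to $0$. Finally, since $a/B$ is bounded,
\[
\omega(x)=\int_x^\infty2fAB\Bigl(p-\frac aBf'\Bigr)\dd y=o(A(x)^2),
\]
and $A^2\le\Pi/\sqrt m$. Thus $\Omega_1/\Pi\to0$, and we conclude that
$\cW(0)>0$.
\end{proof}

\subsection{Direction of the turning points}

\begin{proposition}\label{P:concave}
If $H'(m)\le0$, then $m\,(H^2)''(m)<(H^2)'(m)$.
\end{proposition}

\begin{proof}
Let $\gamma=r_1/\rho$. By \eqref{r1}, $\gamma=2(P-\theta f'/f)$.
Lemma~\ref{L:P} gives $0\le\theta\le t/(2msf)$. Since $f'=su/2$,
Lemma~\ref{L:u} yields
\[
0\le\theta\,\frac{f'}f\le\frac1{2m}\cdot\frac{tu}{2\rho}<\frac1{2m}.
\]
Together with $0<P\le1/(2m)$, this shows that $|\gamma|\le1/m$.
By Lemma~\ref{L:A2} in the appendix,
\begin{equation}\label{R2}
\cR(r_2,\sigma_2)\le\frac{\gamma^2}E\le\frac1{m^2E}.
\end{equation}

We compare $(r_2,\sigma_2)$ with the pair $(\rho,S-1)$, which is admissible by
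\eqref{E1}. For this pair, \eqref{E2} gives
$\rho(S-1)+\Omega[\rho]=\rho(S-1)+\rho w-u^2=2E-1$, so that
\begin{equation}\label{Rtrial}
\cR(\rho,S-1)=1+2-\frac{S-1}S-\frac{2E-1}E=\frac1S+\frac1E .
\end{equation}
By \eqref{R2} and \eqref{Rtrial}, Proposition~\ref{P:comparison} applies to
$(\rho-m^2r_2,\ S-1-m^2\sigma_2)$. As $S(0)-1=W-m$, it gives
\[
W-m-m^2W''>m(W'-1),\qquad\text{that is,}\qquad m^2W''+mW'-W<0 .
\]
By \eqref{HW}, $m^2W''+mW'-W=m(H^2)''-(H^2)'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(ii) and of Corollary~\ref{C:count}]
By Proposition~\ref{P:concave}, every critical point of $H$ is a nondegenerate
local maximum. There is at most one, since two of them would be separated by a
local minimum. By Lemma~\ref{L:bounds}, $\sup H^2>\max L>1/2$, which exceeds the
limits of $H^2$ at both ends of $(0,1)$. So $H$ has exactly one critical point
$m_*$.

Thus $H$ increases from $1/\sqrt2$ to $\hsh$ on $(0,m_*)$ and decreases from
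$\hsh$ to $0$ on $(m_*,1)$. The corollary follows from
Theorem~\ref{T:main}(i).
\end{proof}

\subsection{Dependence on $\kappa$}

\begin{proof}[Proof of Theorem~\ref{T:kappa}]
Let $(r,\sigma)=-\partial_s(\rho,S)$, at fixed $t$ and $m$. Then $r(0)=0$, and
\eqref{E2} gives $\cR(r,\sigma)=2/s>0$. Proposition~\ref{P:comparison} shows
that $\partial_sW=-\sigma(0)<0$. Hence $\partial_\kappa H<0$ for every $m$.

Since $H''(m_*)<0$, the point $m_*$ is analytic in $\kappa$, and
$\hsh'(\kappa)=\partial_\kappa H(m_*)<0$. The bounds \eqref{hsh-bounds} are
obtained by maximizing over $m$ in Lemma~\ref{L:bounds}.
\end{proof}

\section{Stability}

\subsection{One-dimensional perturbations}

\begin{proof}[Proof of Theorem~\ref{T:stab}(i)]
We use Jacobi's substitution $\varphi=f'\xi$, $\psi=B\eta$. For
$\varphi\in C_c^\infty((0,+\infty))$ and $\psi\in C_c^\infty([0,+\infty))$, an
integration by parts using \eqref{lin} for $(f',B)$ gives
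\[
\cQ(\varphi,\psi)=\int_0^\infty\Bigl(\kappa^{-2}f'^2\xi'^2+B^2\eta'^2
+2fABf'(\xi-\eta)^2\Bigr)\dd x+mA_0h\,\eta(0)^2 .
\]
By density and Fatou's lemma, $\cQ$ is bounded from below by the right-hand side
on the hyperplane $\{\varphi(0)=0\}$. So it is positive definite there.

Now let
\[
(\tilde p,\tilde a)=(p,a)+\frac{H'(m)}{mA_0}\,(f',B).
\]
This is a decaying solution of \eqref{lin}. By \eqref{data},
\[
\tilde a'(0)=0,\qquad\tilde p(0)=\frac1{2\sqrt m},\qquad
\kappa^{-2}\tilde p'(0)=\frac{H'(m)W}{\sqrt m\,A_0}.
\]
The bilinear form of $\cQ$ between $(\tilde p,\tilde a)$ and $(\varphi,\psi)$
equals $-\kappa^{-2}\tilde p'(0)\varphi(0)$. Thus $(\tilde p,\tilde a)$ spans a
$\cQ$-orthogonal complement of the hyperplane, and
\[
\cQ(\tilde p,\tilde a)=-\frac{H'(m)W}{2mA_0}.
\]
Theorem~\ref{T:main} gives the sign of this number, and hence the index and the
nullity of $\cQ$. The essential spectrum of the associated operator is
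$[1,+\infty)$, so positivity implies coercivity.
\end{proof}

\subsection{Three-dimensional perturbations}

\begin{lemma}\label{L:3D}
If $m>m_*$ and $\kappa^2A_0^2\le m$, then $\cH$ is positive on nonzero smooth
pairs with compact support in $\{x\ge0\}$.
\end{lemma}

\begin{proof}
For $\phi\in L^2(\R_+)$, let $K\phi\in H^2(\R_+)$ be the solution $\psi$ of
\[
-\psi''+\rho\psi=2fA\phi,\qquad\psi'(0)=0 .
\]
Since $4A^2\phi^2=(\rho\psi-\psi'')^2/\rho\ge-4\psi\psi''$, we have
\begin{equation}\label{K}
\|(K\phi)'\|_{L^2}\le A_0\|\phi\|_{L^2}.
\end{equation}

Given $(\varphi,\mathbf v)$, set $\psi(\cdot,y,z)=K\varphi(\cdot,y,z)$ and
$\zeta=v_2-\psi$. Pointwise,
\[
|\curl\mathbf v|^2\ge\psi_x^2+2\psi_x(\zeta_x-\partial_yv_1),\qquad
|\mathbf v|^2\ge v_1^2+\psi^2+2\psi\zeta .
\]
When these bounds are inserted in $\cH$, the terms linear in $\zeta$ integrate to
zero, by the equation for $\psi$. After an integration by parts in $y$, the terms
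containing $v_1$ are $\rho v_1^2+2v_1\psi_{xy}\ge-\psi_{xy}^2/m$. As
$\psi_y=K\varphi_y$, \eqref{K} gives
\[
\cH(\varphi,\mathbf v)\ge\int_{\R^2}
\cQ\bigl(\varphi(\cdot,y,z),\psi(\cdot,y,z)\bigr)\dd y\dd z
+\Bigl(\frac1{\kappa^2}-\frac{A_0^2}m\Bigr)\int_{\{x>0\}}\varphi_y^2 .
\]
By Theorem~\ref{T:stab}(i), this is positive unless $\varphi=0$. If $\varphi=0$,
then $\cH\ge m\int|\mathbf v|^2>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:stab}(ii)]
Let $\kappa\le1/5$, so that $s<0.283$. By Lemma~\ref{L:bounds},
$\max L<H(m_*)^2<L(m_*)+(1-m_*)^2/(s+2)$. In view of \eqref{L}, this means that
\[
\frac{|m_*-2/(s+4)|}{1-m_*}<\sqrt{\frac{2s}{(s+2)(s+4)}}<0.241 .
\]
We have $2/(s+4)>0.466$. If $m_*\le0.29$, the left-hand side would be at least
$(0.466-0.29)/0.71>0.247$. Hence $m_*>0.29$.

For $m>m_*$, the ratio $\nu=(1-m)/m$ is therefore less than $2.45$. Since
$A_0^2=W+1-m$, the upper bound in \eqref{W-bounds} gives
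\[
\frac{\kappa^2A_0^2}m<\nu\Bigl(\sqrt2\,\kappa+\kappa^2\bigl(1+\tfrac\nu2\bigr)\Bigr)
<2.45\,(0.283+0.089)<1 .
\]
Lemma~\ref{L:3D} applies.
\end{proof}

\appendix

\section{Two identities}

We collect here the two computations used in Section~3.

\begin{lemma}\label{L:A1}
Let $(r,\sigma)$ be admissible, $\Omega=\Omega[r]$, $D=jr+u\sigma$ and
$\cR=\cR(r,\sigma)$. Then $\Omega_t=-D$ and, for $t>0$,
\[
\Bigl(\frac D{u\Pi}\Bigr)_t
=-\frac2{sf}\Bigl[\Bigl(\frac1{u^2}+\frac1{2E}\Bigr)\Omega+\frac{\cR}2\Bigr].
\]
\end{lemma}

\begin{proof}
We have $\Omega_t=(u-j)r-u(r+\sigma)=-D$. From $\Pi^2=SE$, $j=2\Pi/(sf)$ and
\eqref{R},
\begin{gather*}
\frac{\Pi_t}\Pi=-\frac j2\Bigl(\frac1S+\frac\rho E\Bigr),\qquad
\frac{j_t}j=\frac{\Pi_t}\Pi-\frac u{2\rho},\\
\sigma_t=\frac{\Pi_t}\Pi\,\sigma+\frac j2\Bigl(\frac r\rho-\frac\Omega E-\cR\Bigr).
\end{gather*}
Hence
\[
j_tr+u\sigma_t=\frac{\Pi_t}\Pi D-\frac{ju}2\Bigl(\frac\Omega E+\cR\Bigr).
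\]
Moreover $jr_t+w\sigma=(wD-j\Omega)/u$. Adding these two relations, we obtain
\[
D_t-\Bigl(\frac{u_t}u+\frac{\Pi_t}\Pi\Bigr)D
=-\frac{j\Omega}u-\frac{ju}2\Bigl(\frac\Omega E+\cR\Bigr).
\]
It remains to divide by $u\Pi$.
\end{proof}

\begin{lemma}\label{L:A2}
Let $\alpha$, $\beta$, $\gamma$ be the derivatives in $m$, at fixed $t$, of
$\log S$, $\log E$, $\log\rho$. Then
\[
\cR(r_2,\sigma_2)=\frac{\gamma^2-\rho^2\gamma_t^2}E
-\frac{(\beta-\alpha-\gamma)^2}2 .
\]
\end{lemma}

\begin{proof}
By \eqref{E2}, $2\partial_m\log j=\alpha+\beta-\gamma$ and
\[
\partial_mE=\rho\sigma_1+\Omega_1,\qquad
\partial_m^2E=\rho\sigma_2+\Omega[r_2]+2r_1\sigma_1+r_1^2-r_{1,t}^2 .
\]
We differentiate twice the constant $\log\rho+2\log j-\log S-\log E$ and find
\[
\cR(r_2,\sigma_2)=\tfrac12(\alpha+\beta-\gamma)^2+\gamma^2-\alpha^2-\beta^2
+\frac{2r_1\sigma_1+r_1^2-r_{1,t}^2}E .
\]
The first four terms add up to
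$-\frac12(\beta-\alpha-\gamma)^2+2\gamma^2-2\beta\gamma$. Next,
\[
\beta\gamma E=r_1\sigma_1+\gamma(wr_1-ur_{1,t}),\qquad r_1=\rho\gamma,\qquad
r_{1,t}=u\gamma+\rho\gamma_t .
\]
Therefore
\[
(2\gamma^2-2\beta\gamma)E+2r_1\sigma_1+r_1^2-r_{1,t}^2
=(2E+u^2-2\rho w+\rho^2)\gamma^2-\rho^2\gamma_t^2 .
\]
Finally, by \eqref{E2},
$2E+u^2-2\rho w+\rho^2=(1-\rho)^2+2\rho(1-\rho)+\rho^2=1$.
\end{proof}

\end{document}
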